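\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\begin{document}
\title{Exact ordering of spin multiplets in the mass spectra of $c\overline{c}$ mesons in the framework of the Bethe-Salpeter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\\
In this work we determine the relative positions of the $0^{-+}$, $1^{--}$, $0^{++}$, $1^{++}$, $1^{+-}$ and $2^{++}$ levels of equal-mass quarkonia in the $4\times4$ instantaneous Bethe-Salpeter equation. We use neither a heavy-quark approximation nor an expansion in the one-gluon-exchange interaction. The analysis covers the full Salpeter equation for time-like vector and scalar kernels, together with a $\gamma^\mu\otimes\gamma_\mu$ kernel acting without pair terms. Under explicit conditions on the shape of the potentials, we prove $M(\chi_{c0})<M(\chi_{c1})<M(h_c)$ for every radial excitation. We also prove $M(h_c)<M(\chi_{c2})$ and $M(\eta_c)<M(J/\psi)$ for the ground states, and corresponding inequalities for every orbital angular momentum. The ground states are further shown to obey $M(\chi_{c1})-M(\chi_{c0})\geq M(h_c)-M(\chi_{c1})$ for arbitrary time-like and scalar potentials, with an extra factor $2$ on the right for scalar confinement. The results hold for every quark mass and every coupling at which the equation is stable.

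\section{Introduction}
Charmonium and bottomonium give the most direct information we have on the force between a quark and an antiquark. Their spin-averaged levels measure the radial shape of this force, and the splittings inside a multiplet measure its Lorentz structure. In both families the lowest $P$ levels appear in the order $\chi_0,\chi_1,h,\chi_2$, and the vector ground state lies above the pseudoscalar \cite{pdg}. Higher up the picture is less clear. For instance, the identification of $X(3915)$ with $\chi_{c0}(2P)$ has been disputed \cite{guo,olsen}. It is therefore useful to know which features of a calculated spectrum follow from the dynamics, and which depend on a fit or an approximation.

The instantaneous Bethe-Salpeter equation (BSE), or Salpeter equation \cite{salpeter}, keeps the relativistic kinematics and the Dirac structure of both quarks. Bhatnagar and Alemu \cite{BA} used it to derive analytic mass spectra of $0^{++}$, $1^{++}$, $0^{-+}$ and $1^{--}$ charmonia, in a framework that remains in use \cite{okram}. They replace the quark energy by the quark mass in the interaction, evaluate the spin factor on the leading Dirac structure, and treat one-gluon exchange (OGE) in first order. The errors of these steps are not bounded, and the resulting $\chi_{c0}(2P)$ lies $240$ MeV \emph{above} $\chi_{c1}(2P)$. Numerical solutions of the Salpeter equation \cite{lagae,olsson,parramore,resag,ke} and of the Covariant Spectator equation \cite{stadler} avoid such steps, but each refers to one set of parameters.

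Parameter-independent results are known in simpler settings. The order of radial and orbital levels is understood for the Schr\"odinger equation \cite{bgm,martin}, and in part for the one-body Dirac equation \cite{gms}. Relations between singlet and triplet $P$ levels have been derived from the Breit-Fermi Hamiltonian \cite{comment,stubbe}, which keeps only the leading spin-dependent terms. QCD inequalities make the non-singlet pseudoscalar the lightest meson \cite{weingarten,nussinov}, but do not order a $P$ multiplet. For the full Salpeter equation, the exact results known to us concern stability \cite{parramore,lucha}. We know of no proof of the fine-structure ordering in this equation, or in its reduced form, beyond the expansion in the quark velocity $v$.

In the present work we give such a proof, to all orders in $v$ and $\alpha_s$. We write the unapproximated mass spectral equations of the different channels in a common form, and show that their differences are positive operators. For time-like and scalar kernels the difference is a single explicit spin-orbit term. For the $\gamma^\mu\otimes\gamma_\mu$ kernel it contains spin-orbit, tensor and spin-spin terms with no evident sign, and we turn it into an integral of squares. We improve on the spectral part of \cite{BA} only, and do not treat two-photon widths.

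Equal-mass states fall into three classes. The singlets ${}^1L_L$ have $J=L$, $P=(-1)^{L+1}$ and $C=(-1)^L$. The triplets ${}^3L_L$ have $J=L$ and $P=C=(-1)^{L+1}$. The natural-parity triplets, denoted $N_J$, have $P=C=(-1)^J$ and mix $L=J-1$ with $L=J+1$. Thus $N_0$, $N_1$, $N_2$ are $0^{++}$, $1^{--}$, $2^{++}$. We write $M_n$, $n=1,2,\dots$, for the $n$-th mass in a channel.

Section 2 sets up the mass spectral equations. Section 3 treats scalar and axial vector quarkonia, and Section 4 pseudoscalar, vector and tensor quarkonia. Section 5 compares the sizes of the $P$-wave splittings. Section 6 contains the comparison with data and with \cite{BA}.

\section{Mass spectral equations for quarkonia of any $J^{PC}$}
We work in the center of mass frame with quark mass $m>0$, and put
\[
\omega=\sqrt{p^2+m^2},\quad c=\frac m\omega,\quad s=\frac p\omega,\quad
\hat h=\frac{\vec\alpha\cdot\vec p+\beta m}{\omega},\quad \Lambda_\pm=\frac{1\pm\hat h}{2}.
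\]
The kernel, which is the same in all channels, is
\begin{equation}
K=V(r)\,\gamma^0\otimes\gamma^0+S(r)\,1\otimes1+G(r)\,\gamma^\mu\otimes\gamma_\mu ,
\end{equation}
with signs such that the static potential is $V+S+G$. We take $V,S\in C^1(0,\infty)$ and $G\in C^2(0,\infty)$, with first derivatives bounded by a multiple of $r^{-2}+r^2$. We write $U^\pm=V\pm S$. Each result will state which of the following conditions it needs:
\begin{itemize}
\item[(C1)] $V'+S'\ge0$.
\item[(C2)] $V'-S'\ge0$.
\item[(C3)] $|G''|\le 2G'/r$.
\item[(C4)] $G$ is a constant plus a finite sum of terms $g_j r^{\tau_j}/\tau_j$, with $g_j\ge0$ and $-1\le\tau_j\le1$. Here $r^0/0$ means $\ln r$.
\end{itemize}
Condition (C4) includes the Coulomb and Cornell potentials. Condition (C3) is weaker, and allows powers up to $r^3$. It includes the form of the kernel in \cite{BA}, where $V=S=0$ and $G$ is Coulomb plus harmonic. Under (C3), $r^2G'$ is nondecreasing, and by Gronwall's inequality either $G$ is constant or $G'>0$ everywhere.

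The Salpeter amplitude $\chi=\psi\gamma^0$ anticommutes with $\hat h$, so that $\chi=\chi_++\chi_-$ with $\chi_\pm=\Lambda_\pm\chi\Lambda_\mp$. The kernel acts on it through
\[
\mathcal W\chi=V\chi-S\,\beta\chi\beta,\qquad
\mathcal G\chi=G\Big(\chi-\sum_i\alpha_i\chi\alpha_i\Big),
\]
where functions of $r$ act by convolution in $\vec p$. We study
\begin{equation}\label{sal}
(\pm M-2\omega)\chi_\pm=\Lambda_\pm\big[\mathcal W(\chi_\pm+\eta\chi_\mp)+\mathcal G\chi_\pm\big]\Lambda_\mp ,\qquad 0\le\eta\le1 .
\end{equation}
For $\eta=1$ and $G=0$ this is the full Salpeter equation, and $V$ may contain the Coulomb term. For $\eta=0$ it is the reduced Salpeter equation with the whole kernel. For $\eta=1$ and $G\neq0$ only the pair terms of $G$, which connect $\chi_+$ with $\chi_-$, are omitted. These terms do not vanish in the static limit, and for a confining $G$ they make the equation unstable \cite{olsson,parramore}.

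We reduce Eq.~\eqref{sal} by the method of \cite{lagae,olsson}. Write $\beta=\rho_3$ and $\vec\alpha=\rho_1\vec\sigma$, with two commuting sets of Pauli matrices. For $a=(a_0,\vec a)$, let $\vec a_\parallel$ and $\vec a_\perp$ be the parts of $\vec a$ along and across $\hat p$, and define
\begin{align*}
\mathcal A(a)&=\rho_2\big[a_0+\vec\sigma\cdot(\vec a_\parallel+c\,\vec a_\perp)\big]+s\,\vec\sigma\cdot(\hat p\times\vec a),\\
\mathcal B(a)&=i\hat h\mathcal A(a)=\rho_1\big[c\,a_0+\vec\sigma\cdot(c\,\vec a_\parallel+\vec a_\perp)\big]-s\rho_3\big[\vec\sigma\cdot\hat p\,a_0+\hat p\cdot\vec a\big].
\end{align*}
Both maps are isometries for the norm $\frac14{\rm Tr}\,\chi^\dagger\chi$, and their ranges together span the matrices that anticommute with $\hat h$. Hence $\chi_\pm=\mathcal A(\phi_\pm)\mp i\mathcal B(\phi_\pm)$. The kernels are diagonal on the Dirac basis, with the eigenvalues of Table 1.

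\begin{table}[h]
\centering
\begin{tabular}{l|lll|llll}
\hline
 &$\rho_2$&$\rho_2\vec\sigma$&$\vec\sigma$&$\rho_1$&$\rho_1\vec\sigma$&$\rho_3$&$\rho_3\vec\sigma$\\ \hline
$\mathcal W$&$U^+$&$U^+$&$U^-$&$U^+$&$U^+$&$U^-$&$U^-$\\
$\mathcal G$&$4G$&$0$&$2G$&$-2G$&$2G$&$4G$&$0$\\ \hline
\end{tabular}
\caption{Action of the kernels on the Dirac structures of $\mathcal A$ (left) and $\mathcal B$ (right).}
\end{table}

Since $\mathcal A$ and $\mathcal B$ contain different Dirac structures, the kernels do not connect them. Put
\[
W_A=\mathcal A^\dagger\mathcal W\mathcal A,\qquad W_B=\mathcal B^\dagger\mathcal W\mathcal B,\qquad
X=\tfrac12\big(\mathcal A^\dagger\mathcal G\mathcal A+\mathcal B^\dagger\mathcal G\mathcal B\big).
\]
With $a=\phi_++\phi_-$ and $b=\phi_+-\phi_-$, the sum and difference of Eqs.~\eqref{sal} are
\begin{equation}\label{AB}
Aa=Mb,\quad Bb=Ma,\qquad
\begin{aligned}
A&=2\omega+X+\tfrac{1+\eta}2W_A+\tfrac{1-\eta}2W_B,\\
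B&=2\omega+X+\tfrac{1-\eta}2W_A+\tfrac{1+\eta}2W_B .
\end{aligned}
\end{equation}
A channel is thus specified by the triple $(W_A,W_B,X)$.

We next separate the angles. Radial functions are multiplied by $p$, so that they lie in $L^2(0,\infty)$. A potential $U$ acts in the partial wave $l$ as the operator $U_l$ with quadratic form
\[
U_l[\phi]=\int_0^\infty U(r)\,|\mathcal H_l\phi|^2dr,\qquad
(\mathcal H_l\phi)(r)=\sqrt{\tfrac2\pi}\int_0^\infty pr\,j_l(pr)\,\phi(p)\,dp .
\]
Let $\mu^2=J/(2J+1)$ and $\nu^2=(J+1)/(2J+1)$. The vector spherical harmonics $\vec Y_-,\vec Y_0,\vec Y_+$, with $l=J-1,J,J+1$, obey
\[
\hat p\,Y_J=\mu\vec Y_--\nu\vec Y_+,\qquad \hat p\times\vec Y_0=i(\nu\vec Y_-+\mu\vec Y_+).
\]
For ${}^1L_L$ we take $a_0\propto Y_L$, and Table 1 gives
\begin{equation}\label{singlet}
\begin{gathered}
W_A=U^+_L,\qquad W_B=cU^+_Lc+s(\mu^2U^-_{L-1}+\nu^2U^-_{L+1})s,\\
X=G_L+\Delta_L,\qquad\text{where}\quad \Delta_L=G_L-cG_Lc .
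\end{gathered}
\end{equation}
For ${}^3L_L$ we take $\vec a\propto\vec Y_0$, and obtain
\begin{equation}\label{triplet}
\begin{gathered}
W_A=cU^+_Lc+s(\nu^2U^-_{L-1}+\mu^2U^-_{L+1})s,\qquad W_B=U^+_L,\\
X=G_L+s(\nu^2G_{L-1}+\mu^2G_{L+1})s .
\end{gathered}
\end{equation}
For $N_J$ there is a longitudinal component $f_1$ along $\hat pY_J$ and a transverse component $f_2$ along $\nu\vec Y_-+\mu\vec Y_+$. The quadratic forms are
\begin{equation}\label{natural}
\begin{aligned}
W_A[f]&=U^+_{J-1}[\mu f_1+\nu cf_2]+U^+_{J+1}[\nu f_1-\mu cf_2]+U^-_J[sf_2],\\
W_B[f]&=U^+_{J-1}[\mu cf_1+\nu f_2]+U^+_{J+1}[\nu cf_1-\mu f_2]+U^-_J[sf_1],\\
X[f]&=G_{J-1}[\mu cf_1+\nu f_2]+G_{J+1}[\nu cf_1-\mu f_2]+G_J[sf_2]+2G_J[sf_1].
\end{aligned}
\end{equation}
For $J=0$, the component $f_2$ and all terms with index $-1$ are absent. These expressions agree with the equal-mass case of Appendix A of \cite{olsson}.

All forms are first defined on $\mathcal D$, the smooth functions with compact support in $0<p<\infty$. We call a channel \emph{stable} if $A,B\ge\delta$ on $\mathcal D$ for some $\delta>0$, and then use the Friedrichs extensions. This is the usual stability criterion \cite{thouless,parramore}, and \emph{we assume it for every channel that is compared}. The masses are given by
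\begin{equation}\label{minmax}
\frac1{M_n}=\sup_{\dim\mathcal S=n}\ \inf_{0\ne(a,b)\in\mathcal S}\ \frac{2\,{\rm Re}\langle a,b\rangle}{A[a]+B[b]},
\qquad \mathcal S\subset\mathcal D\oplus\mathcal D .
\end{equation}
To see this, use the variables $A^{1/2}a$ and $B^{1/2}b$. The quotient becomes the Rayleigh quotient of the bounded self-adjoint block operator with off-diagonal entries $A^{-1/2}B^{-1/2}$ and its adjoint. The eigenvalue equation of that operator, for eigenvalue $1/M$, is Eq.~\eqref{AB}. By density, $\mathcal S$ may also range over the form domains.

We call the channel \emph{discrete} if $A^{-1/2}B^{-1/2}$ is compact. The $M_n$ are then all the positive masses, counted with multiplicity. Otherwise $M_n$ may be the edge of the continuum. Four rules follow from Eq.~\eqref{minmax}.
\begin{itemize}
\item[(a)] If $A\le\tilde A$ and $B\le\tilde B$, then $M_n\le\tilde M_n$ for all $n$.
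\item[(b)] Exchanging $W_A$ and $W_B$ exchanges $A$ and $B$, and leaves the masses unchanged. The direct sum of a channel with its exchanged copy has every level doubled.
\item[(c)] $M_1=\inf\{A[a]+B[b]:2\,{\rm Re}\langle a,b\rangle=1\}$ is a concave function of $(A,B)$.
\item[(d)] In (a), suppose that $(\tilde A,\tilde B)$ is discrete and that $(\tilde A-A)[a]+(\tilde B-B)[b]\ge d(a,b)$ on $\mathcal D$. Suppose that $d\ge0$ is lower semicontinuous in $L^2$, and positive whenever $\langle a,b\rangle\neq0$. Then $M_n<\tilde M_n$.
\end{itemize}
For (d), the inequality extends by approximation to the span of the first $n$ eigenvectors of $(\tilde A,\tilde B)$. On this span their quotient is at least $1/\tilde M_n>0$, so $d>0$ and the quotient of $(A,B)$ is strictly larger. Its minimum on the unit sphere of the span is attained, which proves (d).

The standard kernels meet these assumptions. Take $V=-\kappa_0/r+V_1$ with $V_1\ge|S|-C$, and $G=-\kappa/r+gr^2$, where $\kappa_0,\kappa,g,C\ge0$. We have $(r^2)_l=-d^2/dp^2+l(l+1)/p^2$, $c^2+s^2=1$ and $(dc/dp)^2+(ds/dp)^2=m^2/\omega^4$. Therefore
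\begin{equation}\label{ims}
(r^2)_l-c(r^2)_lc=s(r^2)_ls-m^2/\omega^4 .
\end{equation}
In $W_A$ and in $W_B$ the squared arguments add up to $|\phi|^2$. In the attractive Coulomb terms of $X$ they add up to at most $2|\phi|^2$. Kato's inequality $1/r\le\pi p/2$ \cite{herbst} then gives
\[
A,B\ \ge\ 2\epsilon\,\omega-C-g/m^2,\qquad \epsilon=1-\tfrac\pi4(\kappa_0+2\kappa),
\]
provided $\epsilon>0$. So all channels are stable if $2\epsilon m>C+g/m^2$. For $\kappa_0=0$ and $\kappa=\frac43\alpha_s$, the condition $\epsilon>0$ means $\alpha_s<3/2\pi\approx0.48$. If also $g>0$ or $V_1+S\to\infty$, then $A$ controls $\omega$ together with a growing potential. That potential acts on $\phi$ multiplied by a matrix with locally bounded inverse, so $A^{-1}$ is compact by Rellich's criterion.

\section{Mass spectra of scalar and axial vector quarkonia}
We need three relations between neighbouring partial waves. They come from extending the wave function to a half space \cite{cs} and applying identities of Rellich's type \cite{rellich}. A related use of such identities, for the Hilbert transform, is found in \cite{carro}.

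All the operators are real, so let $\phi\in\mathcal D$ be real. For $r,t\ge0$ define
\begin{equation}\label{ext}
u(r,t)=\mathcal H_L\big(e^{-t\omega}\phi/\omega\big),\qquad
u_{tt}+u_{rr}=Qu,\qquad Q=m^2+\frac{L(L+1)}{r^2},
\end{equation}
where the differential equation follows from that of $j_L$. The function $u$ is $r^{L+1}$ times a smooth even function of $r$. It decreases rapidly in $r$ and exponentially in $t$. The Bessel recurrences give, at $t=0$,
\begin{equation}\label{dict}
\begin{gathered}
\mathcal H_L\phi=-u_t,\qquad \mathcal H_L(c\phi)=mu,\\
\mathcal H_{L+1}(s\phi)=-u_r+\frac{L+1}{r}u,\qquad \mathcal H_{L-1}(s\phi)=u_r+\frac Lr u .
\end{gathered}
\end{equation}

\medskip\noindent\emph{The spin-orbit term.} The squares of the last two expressions differ by $-(2L+1)\partial_r(u^2/r)$. For $L\ge1$ an integration by parts has no boundary term, and for any of our potentials $U$ it gives
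\begin{equation}\label{I}
s\,(U_{L+1}-U_{L-1})\,s=(2L+1)R^U_L,\qquad R^U_L=\frac1\omega\Big(\frac{U'}r\Big)_L\frac1\omega .
\end{equation}
In particular, $U'\ge0$ implies $U_{L-1}\le U_{L+1}$. We write $R^-_L$ for $U=U^-$, and define
\[
\Sigma^U_L(\lambda)=sU_{L+1}s-(L-\lambda)R^U_L,\qquad T_L(\lambda)=cU^+_Lc+\Sigma^{U^-}_L(\lambda).
\]
Thus $\Sigma^U_L(L)=sU_{L+1}s$ and $\Sigma^U_L(-L-1)=sU_{L-1}s$. For $L=0$ only $\lambda=0$ occurs. Using rule (b) for the triplet, Eqs.~\eqref{singlet}--\eqref{natural} give the triples
\begin{equation}\label{triples}
\begin{array}{llll}
{}^1L_L:&\big(U^+_L,&T_L(0),&G_L+\Delta_L\big),\\[2pt]
{}^3L_L:&\big(U^+_L,&T_L(-1),&G_L+\Sigma^G_L(-1)\big),\\[2pt]
0^{++}:&\big(U^+_1,&T_1(-2),&G_1-\Delta_1+2\Sigma^G_1(-2)\big).
\end{array}
\end{equation}
In each case $\lambda$ is the value of $\vec L\cdot\vec S$. For $G=0$, these channels therefore differ \emph{exactly} by a multiple of $R^-_L$.

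\medskip\noindent\emph{Two-sided bound on $\Delta_L$.} Assume (C3). Let $k=L+1$, or $k=-L$ with $L\ge1$, and put $w=u_r-ku/r$. Since $k(k-1)=L(L+1)$, Eq.~\eqref{ext} reads $u_{tt}=m^2u-w_r-kw/r$. With $\Pi=u_t^2+m^2u^2$, it follows that
\begin{align*}
\partial_t(w^2+m^2u^2-u_t^2)&=2\partial_r(wu_t),\\
2\partial_t(wu_t)&=\partial_r(\Pi-w^2)-\frac{2k}r(\Pi+w^2).
\end{align*}
Set $I(t)=\int_0^\infty G\,(w^2+m^2u^2-u_t^2)\,dr$. The first identity gives $I'=-2\int G'wu_t\,dr$, with no boundary term. The second then gives
\begin{equation}\label{Ipp}
I''=\int_0^\infty\Big[\Big(\frac{2kG'}r+G''\Big)\Pi+\Big(\frac{2kG'}r-G''\Big)w^2\Big]dr+\lim_{r\to0}G'\,(\Pi-w^2).
\end{equation}
By (C3), both weights are zero or have the sign of $k$. For the limit, note that $r^2G'$ tends to a nonnegative constant and that $\Pi=O(r^{2L+2})$. Also $w=O(r^{L+2})$ for $k=L+1$, and $w=O(r^L)$ for $k=-L$. So the limit vanishes unless $k=1$, when it is $\ge0$, or $k=-1$, when it is $\le0$.

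Hence $I(0)=\int_0^\infty tI''\,dt$ is zero or has the sign of $k$. By Eq.~\eqref{dict}, $I(0)$ equals $(sG_{L+1}s-\Delta_L)[\phi]$ for $k=L+1$, and $(sG_{L-1}s-\Delta_L)[\phi]$ for $k=-L$. We have proved
\begin{equation}\label{II}
\Sigma^G_L(-L-1)\ \le\ \Delta_L\ \le\ \Sigma^G_L(L).
\end{equation}
The right inequality holds for $L\ge0$, and the left for $L\ge1$.

\medskip\noindent\emph{The singlet-triplet difference.} Assume (C4) and $L\ge1$. The weights in Eq.~\eqref{triplet} cancel the cross terms $uu_r$ arising from Eq.~\eqref{dict}. With $\Phi=u_t^2-u_r^2$ we get
\[
\big(\Delta_L-\Sigma^G_L(-1)\big)[\phi]=\int_0^\infty G\,(\Phi-Qu^2)\big|_{t=0}\,dr .
\]
Continue $G$ analytically to the quadrant $r,t>0$, and write $G(r+it)=G_R+iG_I$. Equation~\eqref{ext} gives
\[
\partial_t(\Phi-Qu^2)=-\partial_r(2u_ru_t),\qquad
\partial_t(2u_ru_t)=\partial_r(\Phi+Qu^2)-Q'u^2 .
\]
Together with the Cauchy-Riemann equations, these yield
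\begin{multline*}
\partial_t\big[G_R(\Phi-Qu^2)-2G_Iu_ru_t\big]+\partial_r\big[2G_Ru_ru_t+G_I(\Phi+Qu^2)\big]\\
=(2Q\,\partial_rG_I+Q'G_I)\,u^2 .
\end{multline*}
Integrate over the quadrant with a small disc of radius $\varrho$ about the origin removed. The expressions quadratic in $u$ are $O(r^{2L})$. So the side $r=0$ contributes nothing, and the arc contributes $O(\varrho^{2L})$. Since $G_I=0$ on $t=0$, we obtain
\begin{equation}\label{III}
\big(\Delta_L-\Sigma^G_L(-1)\big)[\phi]=2\int_0^\infty\!\!\int_0^\infty\Big[\frac{L(L+1)}{r^3}\,G_I-Q\,\partial_rG_I\Big]u^2\,dr\,dt .
\end{equation}
Let $\zeta=r+it$, with argument $0<\theta<\pi/2$, and let $-1\le\tau\le1$. Then
\[
{\rm Im}\,\frac{\zeta^\tau}\tau=|\zeta|^\tau\frac{\sin\tau\theta}{\tau}>0,\qquad
{\rm Im}\,\zeta^{\tau-1}=|\zeta|^{\tau-1}\sin\big((\tau-1)\theta\big)\le0 .
\]
Hence $G_I\ge0$ and $\partial_rG_I\le0$, and the right side of Eq.~\eqref{III} is nonnegative.

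\medskip\noindent\emph{Strictness.} The form $R^U_L$ and the integral terms in Eqs.~\eqref{Ipp} and \eqref{III} can all serve as $d$ in rule (d). They are weighted integrals of squares with weights of one sign, so their absolute values are lower semicontinuous by Fatou's lemma. The form $R^U_L$ is positive for $\phi\ne0$ if $U'>0$. For $t>0$ and $0\neq\phi\in L^2$, the functions $u,u_t,w$ are analytic in $r$ and not identically zero. If $G$ is not constant, then $G_I>0$ in Eq.~\eqref{III}. In Eq.~\eqref{Ipp} the two weights then add up to $4kG'/r\neq0$, so one of them is nonzero on an interval. These forms therefore vanish only at $\phi=0$.

\medskip
We can now compare the triples \eqref{triples}. In going from $0^{++}$ to $1^{++}$, or from ${}^3L_L$ to ${}^1L_L$, the first entry is unchanged and the second increases by $R^-_L$. The third entry changes by
\[
\big[\Delta_1-\Sigma^G_1(-2)\big]+R^G_1\qquad\text{and}\qquad \Delta_L-\Sigma^G_L(-1),
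\]
respectively. These are nonnegative by Eqs.~\eqref{II} and \eqref{III}. Rules (a) and (d) give the following.

\medskip\noindent\textbf{Result 1.} \emph{Assume (C2), and let $n\ge1$. Then}
\begin{align}
M_n(0^{++})&\le M_n(1^{++})&&\text{\emph{under (C3),}}\label{r1a}\\
M_n({}^3L_L)&\le M_n({}^1L_L),\quad L\ge1,&&\text{\emph{under (C4).}}\label{r1b}
\end{align}
\emph{For discrete channels the inequalities are strict if $G$ is not constant, or if $V'>S'$ everywhere.}

\medskip
Neither (C2) nor (C4) can simply be dropped. If $G=0$ and $V'<S'$, then $R^-_L$ is negative and the same proof reverses both inequalities. As an example take $\eta=0$, $V=xr^2+\text{const}$ and $S=(1-x)r^2$, with $0<x\le1$. Equations~\eqref{ims} and \eqref{I} give $A=B\ge2\omega+x(r^2)_L-\text{const}$ in the channels \eqref{triples}. These are therefore stable and discrete once the constant in $V$ is large enough. The order is normal for $x>\frac12$ and inverted for $x<\frac12$. At $x=\frac12$ the levels coincide, which is the known spin symmetry of equal vector and scalar potentials \cite{bell}.

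Similarly, for $V=S=0$ and $G=gr^2$, Eq.~\eqref{ims} gives $\Delta_L-\Sigma_L^G(-1)=-gm^2/\omega^4$. So Eq.~\eqref{r1b} is reversed, although (C3) holds.

\section{Mass spectra of pseudoscalar, vector and tensor quarkonia}
The channels $N_J$ with $J\ge1$ contain two coupled waves, and we keep this coupling exactly. Assume (C1) and (C3). By Eq.~\eqref{I}, $U^+_{J-1}\le U^+_{J+1}$ and $G_{J-1}\le G_{J+1}$. For any quadratic form $U_l$ we also have
\[
U_l[\mu y+\nu z]+U_l[\nu y-\mu z]=U_l[y]+U_l[z].
\]
First let $J=L+1$, and lower the index $J+1$ in Eq.~\eqref{natural} to $L$. The mixing disappears, and with $\lambda=L$ we find
\begin{equation}\label{split}
\begin{aligned}
W_A[f]&\ge U^+_L[f_1]+T_L(\lambda)[f_2],\\
W_B[f]&\ge T_L(\lambda)[f_1]+U^+_L[f_2],\\
X[f]&\ge\sum_{i=1,2}\big(G_L+\Sigma^G_L(\lambda)\big)[f_i]+\big(\Sigma^G_L(\lambda)-\Delta_L\big)[f_1].
\end{aligned}
\end{equation}
The last term is nonnegative by Eq.~\eqref{II}, and can be dropped.

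Next let $J=L-1$, and raise the index $J-1$ to $L$. This gives Eq.~\eqref{split} with $\lambda=-L-1$ and all three inequalities reversed. The last term is now nonpositive by Eq.~\eqref{II}, and can again be dropped.

Thus $N_{L+1}$ is bounded below, and $N_{L-1}$ above, by the triple
\[
\big(U^+_L,\ T_L(\lambda),\ G_L+\Sigma_L^G(\lambda)\big)
\]
acting on $f_1$, together with its exchanged copy acting on $f_2$. For $L\ge1$, condition (C2) gives
\[
T_L(-L-1)\le T_L(-1)\le T_L(0)\le T_L(L).
\]
By Eqs.~\eqref{I} and \eqref{II}, both $\Sigma^G_L(-1)$ and $\Delta_L$ lie between $\Sigma^G_L(-L-1)$ and $\Sigma^G_L(L)$. So the bounding triple may be replaced by that of either ${}^1L_L$ or ${}^3L_L$. For $L=0$ the operator $T_0(0)$ is already that of the pseudoscalar, and (C2) is not needed. Rules (a) and (b) now compare the masses.

For strictness, suppose first that $G$ is not constant. The differences discarded in $X$ then include, on both $f_1$ and $f_2$, a positive multiple of $R^G_L$ or the integral term of Eq.~\eqref{Ipp}. Suppose instead that $V'>S'$ and $L\geq1$. Then we may take $d=\frac12(R^-_L[a_2]+R^-_L[b_1])$, which vanishes only if $a_2=b_1=0$, and hence only if $\langle a,b\rangle=0$. Rule (d) applies in both cases.

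\medskip\noindent\textbf{Result 2.} \emph{Assume (C1) and (C3), and let $n\ge1$. Then}
\begin{equation}\label{r2a}
M_n(0^{-+})\le M_{2n-1}(1^{--}).
\end{equation}
\emph{If (C2) also holds, then for $L\ge1$ and for both $Z={}^3L_L$ and $Z={}^1L_L$,}
\begin{equation}\label{r2b}
M_{2n}(N_{L-1})\le M_n(Z)\le M_{2n-1}(N_{L+1}).
\end{equation}
\emph{For $L=1$ the left side is to be read as $M_n(0^{++})$. For discrete channels all these inequalities are strict if $G$ is not constant. Equation~\eqref{r2b} is also strict if $V'>S'$ everywhere.}

\medskip
In particular, under (C1), (C2) and (C4), with discrete channels and a nonconstant $G$, the ground states obey
\begin{equation}\label{chain}
M(\eta_c)<M(J/\psi),\qquad M(\chi_{c0})<M(\chi_{c1})<M(h_c)<M(\chi_{c2}).
\end{equation}

The index is doubled in Result 2 because $N_J$ contains two towers of levels, such as the $S$ and $D$ states of $1^{--}$. Many calculations take $\eta=0$ and neglect the mixing of these towers. This restricts $f$ to $(\mu\phi,\nu\phi)$ for $J=L+1$, and to $(-\nu\phi,\mu\phi)$ for $J=L-1$. Since $A=B$ and $\mu^2+\nu^2=1$, the same operator inequalities then order each multiplet with the \emph{same} $n$ for all of its members.

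\section{Relative size of the $P$-wave splittings}
Confinement is often taken to be mainly scalar, and then (C2) fails. Even so, the three triples \eqref{triples} with $L=1$ constrain one another, because $T_1(\lambda)$ and $\Sigma^G_1(\lambda)$ are linear in $\lambda$. Denote their operators by $A_0$, $A_1$, $A_h$ for $0^{++}$, $1^{++}$, $1^{+-}$. In the combination below, $V$, $S$ and $\Delta_1$ cancel:
\begin{equation}\label{comb1}
2A_1-A_0-A_h=2R^G_1 .
\end{equation}
A second combination is
\begin{equation}\label{comb2}
3A_1-A_0-2A_h=\big[\Sigma^G_1(1)-\Delta_1\big]-\tfrac{1-\eta}2R^-_1 .
\end{equation}
The same identities hold for the operators $B$, with $\eta$ replaced by $-\eta$.

The right side of Eq.~\eqref{comb1} is nonnegative if $G'\ge0$. That of Eq.~\eqref{comb2} is nonnegative, by Eq.~\eqref{II}, if (C3) holds and $V'\le S'$. In either case $(A_1,B_1)$ dominates a convex combination of $(A_0,B_0)$ and $(A_h,B_h)$. Such a combination is stable, so rules (a) and (c) apply.

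\medskip\noindent\textbf{Result 3.} \emph{Let $G'\ge0$, and let $V$ and $S$ be arbitrary, subject to stability. Then}
\begin{equation}\label{r3a}
M_1(1^{++})-M_1(0^{++})\ \ge\ M_1(1^{+-})-M_1(1^{++}).
\end{equation}
\emph{If (C3) holds and $V'\le S'$, as for gluon exchange with purely scalar confinement, then}
\begin{equation}\label{r3b}
M_1(1^{++})-M_1(0^{++})\ \ge\ 2\big[M_1(1^{+-})-M_1(1^{++})\big].
\end{equation}

\medskip
For the full Salpeter equation with $G=0$, the operator $A$ is common to the three channels. Then $M_1^2=\inf_b B[b]/\langle b,A^{-1}b\rangle$ is itself concave in $\lambda$. So Eq.~\eqref{r3a} also holds for the squared masses, which is a stronger statement.

\section{Discussions}
We have compared the mass spectra of equal-mass quarkonia across spin channels, directly from the $4\times4$ equation \eqref{sal}. The comparison keeps all orders in the quark velocity, the Coulomb term, the mixing of orbital waves, and the pair terms of $V$ and $S$.

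The relation to the Breit-Fermi results shows what had to be controlled. For $\eta=0$ and $\omega\to m$, the term $\frac12\lambda R^-_L$ becomes the usual spin-orbit force $(V'-S')\vec L\cdot\vec S/2m^2r$. An integration by parts shows that the operator in Eq.~\eqref{III} is
\[
\Delta_L-\Sigma^G_L(-1)=-\frac1{2\omega}\Big(G''+\big[\omega,[\omega,G]\big]\Big)_L\frac1\omega .
\]
The Breit-Fermi approximation keeps only $G''$. For $G=-\kappa/r$ it places $\chi_0$, $\chi_1$, $h$ at the familiar relative positions $-4$, $-1$, $0$, in units of $\kappa\langle r^{-3}\rangle/m^2$. The double commutator is as large as $G''$ once $p$ is of order $m$, and can have either sign. Equation~\eqref{III} shows that under (C4) it never changes the sign of the sum.

The measured ground states are listed in Table 2. They satisfy Eqs.~\eqref{chain}, \eqref{r3a} and \eqref{r3b}. The ratio $[M(\chi_1)-M(\chi_0)]/[M(h)-M(\chi_1)]$ is about $6.5$ for charmonium and $5$ for bottomonium.

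\begin{table}[h]
\centering
\begin{tabular}{lllllll}
\hline
&$0^{-+}$&$1^{--}$&$0^{++}$&$1^{++}$&$1^{+-}$&$2^{++}$\\ \hline
$c\overline c$&2.984&3.097&3.4147&3.5107&3.5254&3.5562\\
$b\overline b$&9.399&9.460&9.8594&9.8928&9.8993&9.9122\\ \hline
\end{tabular}
\caption{Measured ground-state masses in GeV \cite{pdg}.}
\end{table}

Table 3 tests the analytic spectrum of \cite{BA} against Eqs.~\eqref{r1a} and \eqref{r2a}, both of which apply to a kernel of the form used there. Four pairs of excited levels are in the wrong order. In \cite{BA} the effective oscillator strength changes from state to state. Our results show that no single stable kernel of that form can reproduce these inversions in Eq.~\eqref{sal}, whatever its parameters.

\begin{table}[h]
\centering
\begin{tabular}{l|ll|ll}
\hline
$n$&$M_n(0^{++})$&$M_n(1^{++})$&$M_n(0^{-+})$&$M_{2n-1}(1^{--})$\\ \hline
1&3.4186&3.5128&2.9822&3.0897\\
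2&4.1804$^*$&3.9398$^*$&3.7395&3.7878\\
3&5.0323$^*$&4.4616$^*$&4.4256$^*$&4.3444$^*$\\
4&&&5.0843$^*$&4.8617$^*$\\ \hline
\end{tabular}
\caption{Charmonium masses in GeV quoted from \cite{BA}. Starred pairs violate Eq.~\eqref{r1a} or Eq.~\eqref{r2a}.}
\end{table}

Equation~\eqref{r1a} also bears on the question raised in \cite{guo,olsen}. If $X(3872)$ is the second $1^{++}$ level, then under (C2) and (C3) the second $0^{++}$ level cannot lie above it. Assigning $X(3915)$ to $\chi_{c0}(2P)$ then requires either a kernel outside this class, such as mainly scalar confinement, or effects absent from Eq.~\eqref{sal}, such as open-charm channels.

Our statements concern the instantaneous equation with equal masses. They are inequalities, and they do not replace a numerical calculation of the masses. The pair terms of the $\gamma^\mu\otimes\gamma_\mu$ kernel are not covered, and some restriction of this kind is to be expected. If those terms are kept, Table 1 shows that even a constant $G$, with $V=S=0$, gives
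\[
M^2=(2\omega+4G)(2\omega-2c^2G)\ \text{ for } {}^1L_L,\qquad
M^2=(2\omega+2G)(2\omega+2s^2G)\ \text{ for } {}^3L_L .
\]
The singlet is then lower by $(8c^2+4s^2)G^2$, although no force acts. We have not settled whether Eq.~\eqref{r1a} survives when these terms are kept. The extension to unequal quark masses, where singlet and triplet states mix, also remains open.

\begin{thebibliography}{99}
\bibitem{pdg} S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).
\bibitem{guo} F.-K. Guo and U.-G. Mei\ss ner, Phys. Rev. D 86, 091501 (2012).
\bibitem{olsen} S. L. Olsen, Phys. Rev. D 91, 057501 (2015).
\bibitem{salpeter} E. E. Salpeter, Phys. Rev. 87, 328 (1952).
\bibitem{BA} S. Bhatnagar and L. Alemu, arXiv:1610.03234.
\bibitem{okram} A. Okram and S. Bhatnagar, arXiv:2607.04126.
\bibitem{lagae} J.-F. Laga\"e, Phys. Rev. D 45, 305 (1992).
\bibitem{olsson} M. G. Olsson, S. Veseli and K. Williams, Phys. Rev. D 52, 5141 (1995), hep-ph/9503477.
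\bibitem{parramore} J. Parramore, H.-C. Jean and J. Piekarewicz, Phys. Rev. C 53, 2449 (1996), nucl-th/9510024.
\bibitem{resag} J. Resag and C. R. M\"unz, nucl-th/9407033.
\bibitem{ke} W.-Y. Ke, Q. Li, T. Wang, T.-F. Feng and G.-L. Wang, arXiv:2602.09692.
\bibitem{stadler} A. Stadler and E. P. Biernat, arXiv:2607.25747.
\bibitem{bgm} B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B 146, 363 (1984).
\bibitem{martin} A. Martin, arXiv:0705.2353.
\bibitem{gms} H. Grosse, A. Martin and J. Stubbe, Phys. Lett. B 284, 347 (1992).
\bibitem{comment} \emph{Comment on the spin splitting of the $L\ge1$ quarkonium levels for a class of static potentials}, Phys. Rev. D 42, 166 (1990).
\bibitem{stubbe} J. Stubbe and A. Martin, Phys. Lett. B 271, 208 (1991).
\bibitem{weingarten} D. Weingarten, Phys. Rev. Lett. 51, 1830 (1983).
\bibitem{nussinov} S. Nussinov and M. A. Lampert, hep-ph/9911532.
\bibitem{lucha} W. Lucha, arXiv:0810.5500.
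\bibitem{thouless} D. J. Thouless, Nucl. Phys. 22, 78 (1961).
\bibitem{herbst} I. W. Herbst, Commun. Math. Phys. 53, 285 (1977).
\bibitem{cs} L. Caffarelli and L. Silvestre, Commun. Partial Differ. Equ. 32, 1245 (2007).
\bibitem{rellich} F. Rellich, Math. Z. 46, 635 (1940).
\bibitem{carro} M. J. Carro, V. Naibo and M. Soria-Carro, arXiv:2405.02725.
\bibitem{bell} J. S. Bell and H. Ruegg, Nucl. Phys. B 98, 151 (1975).
\end{thebibliography}
\end{document}
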